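\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\para}{\par\medskip\refstepcounter{thm}\noindent\textbf{\thethm.} }
\newcommand{\rems}{\par\medskip\refstepcounter{thm}\noindent\textbf{Remarks \thethm.} }
\newcommand{\exam}{\par\medskip\refstepcounter{thm}\noindent\textbf{Example \thethm.} }
\numberwithin{equation}{thm}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\NN{\mathbb N}
\newcommand\bb{\mathbf b}
\newcommand\bT{\mathbf T}
\newcommand\one{\mathbf 1}
\newcommand\Bb{\boldsymbol\beta}
\newcommand\Bz{\boldsymbol\zeta}
\newcommand\Bla{\boldsymbol\lambda}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cO{\mathcal O}
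\newcommand\cP{\mathcal P}
\newcommand\Fsl{\mathfrak{sl}}
\newcommand\al{\alpha}
\newcommand\de{\delta}
\newcommand\ve{\varepsilon}
\newcommand\ol{\overline}
\newcommand\Res{\operatorname{Res}}

\title[Thin simple modules of shifted quantum affine algebras]{Thin simple modules of shifted quantum affine algebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}

\begin{abstract}
We classify the simple modules with multiplicity-free $\ell$-weights in the category $\cO$ of a shifted quantum affine algebra of type $A$, for an arbitrary shift. For each of them we give the $q$-character, a basis with explicit action, and all submodules of its tensor product with a one-dimensional module. This extends theorems of Kodera and Wada, and replaces their separation condition by one which is necessary and sufficient for multiplicity-freeness. The classification comes from a formula for the orders of the poles of the Drinfeld currents, which holds for every simple module.
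\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\para
Let $U_{q,[\bb]}=U_{q,[\bb]}(L\Fsl_m)$ be the shifted quantum affine algebra of \cite{FT19}. For a dominant shift $\bb$ it has many one-dimensional modules $L_{\Bb}$, and each finite dimensional simple module occurs in some $L_{\Bb}\otimes V$, where $V$ is a simple module of the quantum loop algebra \cite{Her23}. Kodera and Wada \cite[Theorems 6.3 and 6.5]{KW26} analyzed $L_{\Bb}\otimes V$ and $V\otimes L_{\Bb}$ when $V$ is a tensor product $\Delta_{\Bz}(\Bla)$ of evaluation modules satisfying a separation condition. They found the singular vectors, a family of submodules, and a tableau basis and the $q$-character of the simple submodule.

The separation condition guarantees that $V$ is \emph{thin}, that is, all its $\ell$-weights have multiplicity one. In this paper we determine all thin simple modules in the category $\cO$, for every shift $\bb\in\ZZ^{m-1}$, and extend the above theorems to all of them. We also decide, for an arbitrary simple module $V$, when $L_{\Bb}\otimes V$ is simple.

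\para
For finite dimensional modules without shift, the thin simple modules of type $A$ are known from the theorem of Nazarov and Tarasov \cite{NT98} on Yangians: they come from skew Young diagrams. Type $B$ is treated in \cite{MY12,BM17}. In the shifted setting, families of modules with Gelfand--Tsetlin bases are constructed in \cite{FMO07,FRZ18}, and families attached to subcrystals in \cite{GLY21,NW21}. The latter constructions need all $\ell$-weights to have simple poles, which is not automatic (see \cite{CL25}). To our knowledge, no necessary and sufficient condition on the highest $\ell$-weight was known.

The $q$-characters of general simple modules can be expressed through Kazhdan--Lusztig polynomials or dual canonical bases \cite{BK08,VV25}. We do not use these results. The set of poles of the currents on a finite dimensional simple module of an unshifted Yangian was computed in \cite{GW23}. We compute the poles together with their orders, for any shift.

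\para
Put $I=\{1,\dots,m-1\}$, and call the elements of $X=I\times\CC^\times$ \emph{sites}. In the group $\ZZ\times\CC^\times$, written additively, put
\[
\ve_1=(1,q),\qquad \ve_2=(-1,q),\qquad \ve_3=(0,q^{-2}).
\]
A \emph{shell} with apex $u\in X$ is a subset of $X$ of the form $\{u-\al_1\ve_1-\al_2\ve_2-\al_3\ve_3\mid\al\in\pi\}$, where $\pi\subset(\ZZ_{\geq0})^3$ is a plane partition, possibly empty, with $(1,1,1)\notin\pi$. It is a \emph{tripod} if $\pi$ lies in the union of the coordinate axes.

A simple module $L(\Psi)$ in $\cO$ is labelled by a tuple $\Psi=(\Psi_i(x))_{i\in I}$ of rational functions. For $u=(i,c)$, let $d(u)\in\ZZ$ be the order of the pole of $\Psi_i$ at $x=c$, zeros being counted negatively. Put $d(F)=\sum_{w\in F}d(w)$ and
\[
N(u)=\max_F d(F),\qquad N_a(u)=\max_{F\not\ni\, u-\ve_a}d(F)\quad(a=1,2,3),
\]
where $F$ runs over the shells with apex $u$. In Theorem \ref{Thm poles} and Theorem \ref{Thm class}, we prove the following.
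\begin{itemize}
\item For every $\Psi$, the current $\psi_i(x)$ on $L(\Psi)$ has a pole of order exactly $N(u)$ at $x=c$.
\item The module $L(\Psi)$ is thin if and only if $d(T)\leq1$ for every tripod $T$. This is also equivalent to the diagonalizability of the currents $\psi_i$.
\item In this case $\chi_q(L(\Psi))=\Psi\sum_\nu\prod_{u}A_u^{-\nu(u)}$, where the $A_u$ are the simple $\ell$-roots and $\nu$ runs over the finitely supported functions $X\to\ZZ_{\geq0}$, extended by zero, such that
\[
\nu(u)=0\text{ if }N(u)=0,\qquad \nu(u)\leq\nu(u-\ve_a)+N_a(u)\quad(a=1,2,3).
\]
These functions index a basis on which the generators act by product formulas.
\end{itemize}

\para
Let $R\subset X$ be the set of zeros of the $\ell$-weight of $L_{\Bb}$, and let $V=L(\Psi)$. In Theorem \ref{Thm tensor general} and Theorem \ref{Thm tensor thin}, we prove the following.
\begin{itemize}
\item For every $\Psi$, the module $L_{\Bb}\otimes V$ is simple if and only if $N(w)=0$ for all $w\in R$. A similar criterion decides when the $q$-character of its simple submodule is obtained by discarding the terms which involve some $A_w$ with $w\in R$.
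\item If $V$ is thin, the submodules of $L_{\Bb}\otimes V$ correspond to the order ideals of the set of restrictions $\nu|_R$. We obtain all simple subquotients, their $q$-characters and the socle series.
\end{itemize}
For $V$ not thin, we do not determine the other simple subquotients.

The shifted classification does not reduce to the unshifted one. Example \ref{Ex 52} gives a thin simple module of dimension $52$ which occurs in no $L_{\Bb}\otimes\Delta_{\Bz}(\Bla)$, even if skew shapes are allowed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Shifted quantum affine algebras and their simple modules}

We fix $q\in\CC^\times$ which is not a root of unity, and write $\NN=\ZZ_{\geq0}$. Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\Fsl_m$.

\para
For $\bb\in\ZZ^I$, we use the presentation of $U_{q,[\bb]}$ in \cite[Definition 1.1]{KW26}. The generators are the coefficients of
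\[
e_i(z)=\sum_{t\in\ZZ}e_{i,t}z^t,\quad f_i(z)=\sum_{t\in\ZZ}f_{i,t}z^t,\quad
\psi_i^+(z)=\sum_{t\geq-b_i}\psi^+_{i,t}z^t,\quad \psi_i^-(z)=\sum_{t\leq0}\psi^-_{i,t}z^t,
\]
and the inverses of $\psi^+_{i,-b_i}$ and $\psi^-_{i,0}$. The $\psi^\pm_{i,t}$ and these inverses generate a commutative subalgebra $U^0$, and
\begin{align*}
\tag{U3}&(q^{a_{ij}}z'-z)f_i(z)f_j(z')=(z'-q^{a_{ij}}z)f_j(z')f_i(z),\\
\tag{U5}&(q^{a_{ij}}z'-z)\psi^\pm_i(z)f_j(z')=(z'-q^{a_{ij}}z)f_j(z')\psi^\pm_i(z),\\
\tag{U6}&[e_{i,s},f_{j,t}]=\de_{i,j}\,(\psi^+_{i,s+t}-\psi^-_{i,s+t})/(q-q^{-1}).
\end{align*}
The remaining relations are the Serre relations for the $f_i$, which include $[f_{i,s},f_{j,t}]=0$ for $a_{ij}=0$, and the images of all these under the anti-involution $\omega$ which fixes $U^0$ and exchanges $e_{i,t}$ and $f_{i,t}$. There are elements $h_{i,\pm1}\in U^0$ such that
\begin{equation}\label{h f}
[h_{i,\pm1},f_{i,t}]=-(q+q^{-1})f_{i,t\pm1}.
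\end{equation}

\para
We use the variable $x=z^{-1}$. An \emph{$\ell$-weight} is a tuple $\Psi=(\Psi_i(x))_{i\in I}$ of rational functions which are regular and non-zero at $x=0$. Its shift is $\bb=(\deg\Psi_i)_{i\in I}$. Let $V=L(\Psi)$ be the simple $U_{q,[\bb]}$-module generated by a vector $v_0$ which is killed by all $e_{i,t}$, and on which $\psi_i^\pm(z)$ act by the two expansions of $\Psi_i$. Let $V[n]$ be the span of the vectors $f_{i_1,t_1}\cdots f_{i_n,t_n}v_0$. Then $V=\bigoplus_nV[n]$, and only the multiples of $v_0$ are killed by all $e_{i,t}$. As usual, $V$ has a non-degenerate symmetric bilinear form for which $\omega$ is the adjoint.

\begin{thm}[{\cite[Proposition 4.10, Theorem 4.12 and \S5]{Her23}}]\label{Thm Her}\
\begin{enumerate}
\item The $L(\Psi)$ are the simple modules in the category $\cO$. Each $V[n]$ is finite dimensional, and $\psi_i^\pm(z)$ act on it as the expansions of one operator-valued rational function $\psi_i(x)$.
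\item Every $\ell$-weight of $L(\Psi\Psi')$, that is, every simultaneous eigenvalue of the $\psi_i(x)$, is the product of an $\ell$-weight of $L(\Psi)$ and one of $L(\Psi')$.
\end{enumerate}
\end{thm}

\para
We decompose the currents according to their poles (cf.\ \cite{MY12,You15}). For $g=\sum_tg_ty^t\in\CC[y^{\pm1}]$, put $f_i[g]=\sum_tg_tf_{i,t}$ and $e_i[g]=\sum_tg_te_{i,t}$. By \eqref{h f}, the $g$ such that $f_i[g]V[n]=0$ form an ideal, and this ideal is non-zero by finite dimensionality. For a site $u=(i,c)$ and $g\in\CC[[y-c]]$, define $f_u[g]$ on $V[n]$ as $f_i[\tilde g]$, where $\tilde g\in\CC[y^{\pm1}]$ agrees to high order with $g$ at $c$, and with $0$ at the other zeros of the ideal. Let $e_u[g]$ be the adjoint of $f_u[g]$. Then $f_i[g]=\sum_cf_{(i,c)}[g]$ for $g\in\CC[y^{\pm1}]$, and similarly for $e_i[g]$. We write $f_u=f_u[1]$ and $e_u=e_u[1]$. Put
\[
\gamma_{ij}(x,y)=\frac{x-q^{a_{ij}}y}{q^{a_{ij}}x-y},
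\]
so that $\gamma_{ij}=1$ if $a_{ij}=0$. For $u=(i,c)$, the relations (U5), (U6) and the residue theorem give
\begin{align}
\label{psi f}&\psi_j(x)f_u[g]=f_u[\gamma_{ji}(x,y)g]\,\psi_j(x),\\
\label{e f}&[e_u[g],f_{u'}[h]]=\frac{\de_{u,u'}}{q-q^{-1}}\Res_{x=c}g(x)h(x)\psi_i(x)\frac{dx}x.
\end{align}

Define $\ell$-weights $A_u$ and $Z_u$ by $(A_u^{-1})_j=\gamma_{ji}(x,c)$ and $(Z_u)_j=(x-c)^{\de_{i,j}}$. The $A_u$ are multiplicatively independent \cite{FR99}. For a finitely supported function $\nu:X\to\NN$, put $|\nu|=\sum_u\nu(u)$ and $\Psi_\nu=\Psi\prod_uA_u^{-\nu(u)}$. Let $V_\nu$ be the generalized eigenspace of $V$ for $\Psi_\nu$, and let $\de_u$ be the characteristic function of $\{u\}$. By \eqref{psi f}, $f_u[g]$ maps $V_\nu$ to $V_{\nu+\de_u}$. Hence $V=\bigoplus_\nu V_\nu$ is an orthogonal decomposition, and $V_\nu$ is spanned by the vectors $f_{u_1}[g_1]\cdots f_{u_n}[g_n]v_0$ with $\sum_k\de_{u_k}=\nu$. We put
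\[
\cH=\cH(\Psi)=\{\nu\mid V_\nu\neq0\},\qquad \chi_q(V)=\sum_{\nu\in\cH}(\dim V_\nu)\Psi_\nu.
\]
Theorem \ref{Thm Her} (ii) says that
\begin{equation}\label{H sum}
\cH(\Psi\Psi')\subset\cH(\Psi)+\cH(\Psi').
\end{equation}

\para\label{par tensor}
Let $\Bb=(\beta_i(x))_{i\in I}$ be an $\ell$-weight whose components are polynomials. Then $L_{\Bb}=L(\Bb)$ is one-dimensional. In the notation of \cite{KW26}, we have $\beta_i(x)=z^{-b_i}S_i(z)$. The module $L_{\Bb}\otimes V$ is the space $V$ on which $e_i[g]$, $f_i[g]$ and $\psi_i(x)$ act as
\[
e_i[g],\qquad f_i[\beta_ig],\qquad \beta_i(x)\psi_i(x).
\]
On $V\otimes L_{\Bb}$ they act as $e_i[\beta_ig]$, $f_i[g]$ and $\beta_i(x)\psi_i(x)$. These formulas define modules for any shift \cite[Lemma 10.1]{Zha24}, and they agree with the tensor products of \cite{KW26} by \cite[Proposition 1.10]{KW26}.

As in \cite[Lemma 6.1]{KW26}, every non-zero submodule of $L_{\Bb}\otimes V$ contains $v_0$. Thus there is a unique simple submodule, and it is isomorphic to $L(\Bb\Psi)$. Taking orthogonal complements exchanges the submodules of $L_{\Bb}\otimes V$ with those of $V\otimes L_{\Bb}$.

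%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Combinatorics}

\para
Let $\one_1,\one_2,\one_3$ be the standard basis of $\ZZ^3$. Put $\one_K=\sum_{a\in K}\one_a$ for $K\subset\{1,2,3\}$, and $\one=(1,1,1)$. For $\al\in\ZZ^3$, put $\ol\al=\sum_a\al_a\ve_a$. The map $\al\mapsto\ol\al$ has kernel $\ZZ\one$, and we denote its image by $\Lambda$. The six elements $u\pm\ve_a$ are the \emph{neighbours} of $u$. Two sites are \emph{distant} if they are neither equal nor neighbours. For distant sites $u=(i,c)$ and $u'=(j,c')$, the number $\gamma(u,u')=\gamma_{ij}(c,c')$ is finite and non-zero.

Recall that $d(u)$ is the order of the pole of $\Psi$ at $u$. Let $d_\nu(u)$ be that of $\Psi_\nu$. The poles of $A_u^{-1}$ are the sites $u+\ve_a$, and its zeros are the sites $u-\ve_a$. Hence, extending $\nu$ by zero outside $X$, we have
\begin{equation}\label{d nu}
d_\nu(u)=d(u)+\sum_{a=1}^3\big(\nu(u-\ve_a)-\nu(u+\ve_a)\big)\qquad(u\in X).
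\end{equation}

A \emph{plane partition} is a finite order ideal $\pi$ of $\NN^3$, and its elements are called boxes. If $\one\notin\pi$, then $\al\mapsto u-\ol\al$ is injective on $\pi$. Its image is a shell with apex $u$ provided that it lies in $X$. Tripods and the numbers $N(u)=N_\Psi(u)$ and $N_a(u)$ are as in the introduction. We have $0\leq N_a(u)\leq N(u)<\infty$.

\begin{lem}\label{Lem tripod}
If $d(T)\leq1$ for all tripods $T$, then $d(F)\leq1$ for all shells $F$.
\end{lem}
\begin{proof}
Let $F=\{u-\ol\al\mid\al\in\pi\}$ be a shell with $d(F)\geq2$, of least cardinality among all such shells with any apex. For $\al\in\NN^3$, put
\[
F_\al=\{u-\ol{\al'}\mid\al'\in\pi,\ \al'\geq\al\},\qquad D(\al)=d(F_\al).
\]
If $0\neq\al\in\pi$, then $F_\al$ and $F\setminus F_\al$ are smaller shells, with apexes $u-\ol\al$ and $u$. Hence $D(\al)=1$ and $D(0)=2$. Also $D(\al)=0$ for $\al\notin\pi$. By inclusion and exclusion,
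\begin{equation}\label{incl excl}
d(u-\ol\al)=\sum_{K\subset\{1,2,3\}}(-1)^{|K|}D(\al+\one_K)\qquad(\al\in\pi).
\end{equation}

Since $F$ is not a tripod, we may assume by symmetry that $(1,1,0)\in\pi$. Take the largest $k$ with $(k,k,0)\in\pi$. Then $F_{(k,k,0)}$ is a tripod with apex $u+k\ve_3$ whose third leg is empty. Adding the third leg $\{u+j\ve_3\mid0\leq j<k\}$, we obtain a tripod $T\subset F$. By \eqref{incl excl}, $d(u+j\ve_3)=1-2+1=0$ for $0<j<k$. Thus $d(T)=1+d(u)$, and so $d(u)\leq0$. On the other hand, \eqref{incl excl} gives
\[
d(u)=1-D(0,0,1)+D(1,0,1)+D(0,1,1).
\]
Therefore $\pi$ contains $(0,0,1)$, but neither $(1,0,1)$ nor $(0,1,1)$. Then $F_{(0,0,1)}$ is a segment which prolongs the third leg of $T$. The tripod $T\cup F_{(0,0,1)}$ has $d=2$, a contradiction.
\end{proof}

\para
We call an $\ell$-weight \emph{elementary} if it is $Z_p^{-1}$ or $Z_wZ_p^{-1}$, where $p\neq w$ are sites. The site of a box $\al$ is then $p+\ol\al$, and we put $\nu_\pi=\sum_{\al\in\pi}\de_{p+\ol\al}$. A plane partition is \emph{admissible} if the sites of its boxes lie in $X$ and, in the second case, differ from $w$. The next lemma is well known (cf.\ \cite{FJMM12}).

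\begin{lem}\label{Lem pp}
For a plane partition $\pi$ and any $u$, we have
\[
\de_p(u)+\sum_{a=1}^3\big(\nu_\pi(u-\ve_a)-\nu_\pi(u+\ve_a)\big)\leq1.
\]
If equality holds, then $u$ is the site of an addable or a removable box of $\pi$.
\end{lem}
\begin{proof}
Let $\chi$ be the characteristic function of $\NN^3\setminus\pi$ on $\ZZ^3$. It is increasing. The left-hand side is the sum of $\sum_K(-1)^{|K|}\chi(\al-\one_K)$ over all $\al\in\ZZ^3$ with $p+\ol\al=u$. Such a term vanishes unless $\chi(\al)=1$ and $\chi(\al-\one)=0$, which happens for at most one $\al$. For this $\al$, the non-empty $K$ with $\chi(\al-\one_K)=1$ are the vertices and edges of a subgraph of a triangle, and the term is $1-\#\{\text{vertices}\}+\#\{\text{edges}\}$. It equals $1$ for the empty graph and for the whole triangle, and is at most $0$ otherwise. In the first case $\al$ is addable. In the second case $\al-\one$ is removable.
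\end{proof}

\begin{lem}\label{Lem matching}
Let $\Psi$ be an $\ell$-weight, $u\in X$ and $a\in\{1,2,3\}$. For each of the following conditions there is a factorization $\Psi=\Bb\Psi^{(1)}\cdots\Psi^{(r)}$, with $\Bb$ polynomial and all $\Psi^{(l)}$ elementary, which satisfies it.
\begin{enumerate}
\item For all but at most $N(u)$ indices $l$, every $\pi$ admissible for $\Psi^{(l)}$ has $\nu_\pi(u)=0$.
\item For all but at most $N_a(u)$ indices $l$, every $\pi$ admissible for $\Psi^{(l)}$ has $\nu_\pi(u)\leq\nu_\pi(u-\ve_a)$. For the other indices, $\nu_\pi(u)\leq\nu_\pi(u-\ve_a)+1$.
\end{enumerate}
\end{lem}
\begin{proof}
A pole outside $u+\Lambda$ always gives $\nu_\pi(u)=0$. For $p\in u+\Lambda$, let $\al\in\NN^3$ be the least element with $p+\ol\al=u$, and put
\[
[p,u]=\{p+\ol{\al'}\mid0\leq\al'\leq\al\}=\{u-\ol{\al'}\mid0\leq\al'\leq\al\}.
\]
The boxes with site $u$ are the $\al+j\one$ with $j\geq0$. So if an admissible $\pi$ has $\nu_\pi(u)>0$, then $[p,u]$ lies in $X$ and does not contain $w$.

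(i). We count poles and zeros of $\Psi$ with multiplicity. Let $\Pi$ consist of the poles $p\in u+\Lambda$ with $[p,u]\subset X$, and join each $p\in\Pi$ to the zeros in $[p,u]$. For $\Pi'\subset\Pi$, the set $F=\bigcup_{p\in\Pi'}[p,u]$ is a shell with apex $u$, and the zeros joined to $\Pi'$ are those in $F$. Their number is at least $|\Pi'|-d(F)\geq|\Pi'|-N(u)$. By the defect form of Hall's marriage theorem, some matching covers all but at most $N(u)$ members of $\Pi$. Take a factor $Z_wZ_p^{-1}$ for each matched pair, and a factor $Z_p^{-1}$ for every other pole.

(ii). Subtracting $\one_a$ sends the boxes of $\pi$ with site $u$ to boxes of $\pi$ with site $u-\ve_a$. The only exception is the box $\al$ when $\al_a=0$. Now repeat the proof of (i), keeping in $\Pi$ only the poles with $\al_a=0$. The shells which arise do not contain $u-\ve_a$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
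\section{Thin modules and simple poles}

\para
Let $V=L(\Psi)$. It is \emph{thin} if $\dim V_\nu\leq1$ for all $\nu$, and \emph{tame} if $U^0$ acts semisimply. We draw an \emph{arrow} $\nu\to\nu+\de_u$ with label $u$ if $f_uV_\nu\neq0$, or equivalently $e_uV_{\nu+\de_u}\neq0$. A \emph{swap} in a path of arrows exchanges two consecutive distant labels.

\begin{lem}\label{Lem level}
Let $n\geq0$, and assume that $d_\nu\leq1$ on $X$ for all $\nu\in\cH$ with $|\nu|<n$. Then we have the following.
\begin{enumerate}
\item For $u=(i,c)$, we have $f_u[g]=g(c)f_u$ on $V[k]$ if $k<n$.
\item On $V[k]$ with $k\leq n-2$, we have $f_u^2=0$, $f_uf_{u+\ve_a}=0$, and $f_uf_{u'}=\gamma(u,u')f_{u'}f_u$ for distant $u,u'$.
\item If an arrow labelled $u$ starts at $\nu$ and $|\nu|<n$, then $e_uV_\nu=0$ and $d_\nu(u)=1$.
\item If arrows labelled $u\neq u'$ start at $\nu$ and $|\nu|\leq n-2$, then $u,u'$ are distant, and an arrow labelled $u'$ starts at $\nu+\de_u$.
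\item If $|\nu|\leq n$, then any two paths from $0$ to $\nu$ are related by swaps, and $\dim V_\nu\leq1$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $n$. Thus we know that $\dim V_\nu\leq1$ for $|\nu|<n$.

(i). Let $v\in V_\nu$ with $|\nu|=n-1$, and let $g(c)=0$. Then $f_u[g]e_{u'}[h]v=0$ by induction. Since $v$ is an eigenvector and $d_\nu(u)\leq1$, the residue in \eqref{e f} kills $v$. So $f_u[g]v$ is killed by all $e_{u'}[h]$, and hence it is zero.

(ii). For $u=(i,c)$ and $u'=(j,c')$, the relation (U3) and (i) give
\[
(q^{a_{ij}}c-c')f_uf_{u'}=(c-q^{a_{ij}}c')f_{u'}f_u.
\]
This proves the claim for $a_{ij}\neq0$. For $a_{ij}=0$ the operators commute.

(iii). For the moment, assume that $\dim V_{\nu+\de_u}=1$. This is known for $|\nu|\leq n-2$, and will follow from (v) for $|\nu|=n-1$. Then $f_u$ and $e_u$ are bijections between $V_\nu$ and $V_{\nu+\de_u}$. By the adjoint of (ii), $e_uV_\nu=e_u^2V_{\nu+\de_u}=0$. Hence $[e_u,f_u]\neq0$ on $V_\nu$, and \eqref{e f} gives $d_\nu(u)=1$.

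(iv). We have $d_\nu(u)=d_\nu(u')=1$. If $u'=u+\ve_a$, then $d_{\nu+\de_u}(u')=2$ by \eqref{d nu}, contrary to the assumption. By symmetry, $u$ and $u'$ are distant. Thus $d_{\nu+\de_u}(u')=1$. Since $e_{u'}V_{\nu+\de_u}=f_ue_{u'}V_\nu=0$, the relation \eqref{e f} gives $f_{u'}V_{\nu+\de_u}\neq0$.

(v). Suppose that two paths from $0$ to $\nu$ separate at $\nu'$, and that the first continues with the label $u$. Then $u$ occurs after $\nu'$ in the second path. By repeated use of (iv), all labels between $\nu'$ and the first such occurrence are distant from $u$. By (ii), swaps move this occurrence to $\nu'$, which lengthens the common part of the paths. This proves the first claim. By (i), $V_\nu$ is spanned by the vectors $f_{u_k}\cdots f_{u_1}v_0$ attached to the paths, and by (ii) they are proportional.
\end{proof}

\begin{prop}\label{Prop thin}\
\begin{enumerate}
\item The following are equivalent: $V$ is thin; $V$ is tame; $d_\nu\leq1$ for all $\nu\in\cH$.
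\item If $V$ is thin, then $\cH$ is closed under pointwise maximum $\vee$ and pointwise minimum $\wedge$, and any $\nu\leq\nu'$ in $\cH$ are joined by a path.
\end{enumerate}
\end{prop}
\begin{proof}
(i). A thin module is tame, and the third condition implies the first by Lemma \ref{Lem level}. Suppose that $V$ is tame, and let $u=(i,c)$. Then $h_{i,1}$ acts by scalars on $V_\nu$ and on $V_{\nu+\de_u}$. By \eqref{h f}, there is a constant $c'$ such that $f_u[(y-c')g]V_\nu=0$ for all $g$. Either $c'=c$ or $y-c'$ is a unit, so $f_u[(y-c)g]=0$ on every $V_\nu$. By \eqref{e f}, the poles of $\psi_i(x)$ are simple.

(ii). Fix $\nu'\in\cH$. We show by induction on $|\nu|$ that there is a path from $\nu\in\cH$ to $\nu\vee\nu'$. This is clear for $\nu=0$. Suppose that we have such a path and an arrow $\nu\to\nu+\de_u$. If $u$ does not occur in the path, Lemma \ref{Lem level} (iv) allows us to append it. Now $u$ occurs, and the path ends at $(\nu+\de_u)\vee\nu'$. Moving the first occurrence of $u$ to the front by swaps completes the induction.

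It remains to treat $\wedge$. Suppose that arrows labelled $u\neq u'$ end at $\nu$. Then $d_\nu(u)=d_\nu(u')=1$. The sites are distant, since $u'=u-\ve_a$ would give $d_{\nu-\de_u}(u')=2$. Moreover $f_{u'}V_{\nu-\de_u}=e_uf_{u'}V_\nu=0$, because $f_{u'}^2=0$. By \eqref{e f}, an arrow labelled $u'$ ends at $\nu-\de_u$. Thus Lemma \ref{Lem level} (iv) holds with the arrows reversed. The above induction, run downwards from $\nu\vee\nu'$, gives $\nu\wedge\nu'\in\cH$.
\end{proof}

\begin{prop}\label{Prop elementary}
If $\Psi$ is elementary, then $L(\Psi)$ is thin, and every element of $\cH(\Psi)$ equals $\nu_\pi$ for an admissible plane partition $\pi$.
\end{prop}
\begin{proof}
We show by induction on $n$ that $d_\nu\leq1$ for all $\nu\in\cH$ with $|\nu|=n$, and that every path of length $n$ from $0$ builds an admissible plane partition box by box. This is clear for $n=0$. For $n>0$, Lemma \ref{Lem level} applies. Let $\pi$ be built by the first $n-1$ arrows of a path, and let $u$ be the last label. Then $d_{\nu_\pi}(u)=1$. By Lemma \ref{Lem pp}, $u$ is not a zero of $\Psi$, and it is the site of a box $\al$ which is addable or removable.

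Suppose that $\al$ is removable. The boxes added after $\al$ are incomparable with it. Boxes with equal or neighbouring sites are comparable, since they differ by $j\one$ or $j\one\pm\one_a$ with $j\in\ZZ$. Hence the last $f_u$ can be moved next to the one which added $\al$. This contradicts $f_u^2=0$. So $\al$ is addable, and $\pi\cup\{\al\}$ is admissible. Every $\nu\in\cH$ with $|\nu|=n$ ends a path by Lemma \ref{Lem level} (i), so $d_\nu\leq1$ by Lemma \ref{Lem pp}.
\end{proof}

\rems
\begin{enumerate}
\item It is standard that the $\ell$-weights of a thin module have simple poles. Related recursive tests for thinness appear in \cite{MY12,FM26}. The use of swaps is the strong convergence argument for one-player games \cite{Eri96}, and is close to the treatment of homogeneous modules in \cite{KR10}.
\item For $\Psi=Z_p^{-1}$, Proposition \ref{Prop elementary} also follows from the limit formula for negative prefundamental modules in \cite{HJ12,Her23}.
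\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Poles of simple modules}

In this section $V=L(\Psi)$ is arbitrary.

\begin{lem}\label{Lem fire}
If $\nu\in\cH$, $\nu(u)=0$ and $k=d_\nu(u)>0$, then $\nu+k\de_u\in\cH$.
\end{lem}
\begin{proof}
Let $u=(i,c)$ and $\gamma=\gamma_{ii}$, and let $\Phi$ be the $i$-th component of $\Psi_\nu$. Take an eigenvector $v\in V_\nu$ of $U^0$. It is killed by all $e_u[g]$, since $\nu(u)=0$. Note that $\gamma$ is regular at $(c,c)$. By \eqref{psi f} and \eqref{e f},
\[
e_u[g_k]\cdots e_u[g_1]f_u[h_1]\cdots f_u[h_k]\,v
=\frac{1}{(q-q^{-1})^k}\Res\Big(\widetilde GH\prod_{l=1}^k\Phi(x_l)\frac{dx_l}{x_l}\Big)v,
\]
where the residue is taken at $x_1=\dots=x_k=c$, $H=\prod_lh_l(x_l)$, and
\[
\widetilde G=\sum_{\sigma\in\mathfrak S_k}\ \prod_lg_{\sigma(l)}(x_l)\prod_{l<l',\ \sigma(l)<\sigma(l')}\gamma(x_l,x_{l'}).
\]
The term for $\sigma$ arises when $e_u[g_{\sigma(l)}]$ is paired with $f_u[h_l]$ for each $l$. Put $G=\prod_lg_l(x_l)$, $\Theta=\prod_{l<l'}(x_l-q^2x_{l'})$ and $\Theta'=\prod_{l<l'}(q^2x_l-x_{l'})$. Then $\Theta'\widetilde G$ is the antisymmetrization of $\Theta G$.

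By linearity, $G$ and $H$ may be arbitrary polynomials. The residue defines a non-degenerate pairing on the ring $\CC[x_1,\dots,x_k]/((x_l-c)^k\mid1\leq l\leq k)$, in which $\Theta$ and $\Theta'$ are units. Choose $G$ with $\Theta G=\prod_l(x_l-c)^{l-1}$ in this ring. Then $\widetilde G\neq0$ in this ring, so the residue is non-zero for some $H$. Hence $V_{\nu+k\de_u}\neq0$.
\end{proof}

\begin{thm}\label{Thm poles}
Let $\Psi$ be any $\ell$-weight and $u=(i,c)\in X$. Then we have the following.
\begin{enumerate}
\item Each of the following numbers equals $N(u)$, where a regular point counts as a pole of order $0$:
\begin{enumerate}
\item[(a)] the largest order of a pole at $u$ among the $\ell$-weights of $V$;
\item[(b)] the order of the pole of the operator $\psi_i(x)$ on $V$ at $x=c$;
\item[(c)] the least $n\geq0$ such that $f_u[(y-c)^ng]=0$ on $V$ for all $g$.
\end{enumerate}
\item We have $\nu(u)=0$ for all $\nu\in\cH$ if and only if $N(u)=0$.
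\item For $a=1,2,3$, we have $\max_{\nu\in\cH}\big(\nu(u)-\nu(u-\ve_a)\big)=N_a(u)$.
\end{enumerate}
\end{thm}
\begin{proof}
(i). Clearly (a) $\leq$ (b), and (b) $\leq$ (c) by \eqref{e f}.

We show that $N(u)\leq$ (a). Let $F=\{u-\ol\al\mid\al\in\pi\}$ be a shell with $d(F)>0$. Start from $\nu=0$ and visit the boxes $\al\in\pi$ in order of decreasing $\al_1+\al_2+\al_3$. At $\al$, put $k(\al)=\max\{0,d_\nu(u-\ol\al)\}$ and replace $\nu$ by $\nu+k(\al)\de_{u-\ol\al}$. By Lemma \ref{Lem fire}, we stay in $\cH$. Put $k(\al)=0$ for $\al\in\NN^3\setminus\pi$.

The neighbours of $u-\ol\al$ are the elements $u-\ol{\al+\one_K}$ with $|K|=1,2$. When $\al$ is visited, the value of $\nu$ at this neighbour is $k(\al+\one_K)$. This is clear if $\al+\one_K$ has a zero coordinate. Otherwise both numbers are zero, since the only box of $\pi$ which can correspond to this neighbour is $\al+\one_K-\one$, and it has not been visited. Thus \eqref{d nu} gives
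\[
\sum_{K\subset\{1,2,3\}}(-1)^{|K|}k(\al+\one_K)\geq d(u-\ol\al)\qquad(\al\in\pi).
\]
The left-hand side vanishes for $\al\in\NN^3\setminus\pi$, and its sum over $\NN^3$ is $k(0)$. So $k(0)\geq d(F)$, and the final $\nu\in\cH$ satisfies
\begin{equation}\label{lower}
\nu=0\text{ outside }F,\qquad d_\nu(u)=\nu(u)\geq d(F).
\end{equation}
This proves $N(u)\leq$ (a).

We show that (c) $\leq N(u)$. Take the factorization in Lemma \ref{Lem matching} (i). For $t\in(\CC^\times)^r$, let $\Psi^t$ be obtained from $\Psi$ by translating the pole and the zero of each $\Psi^{(l)}$ by $(0,t_l)$. Fix $n\geq0$. Let $C_l$ be the finite set of $c'$ such that $(i,c')$ is the site of a box in a plane partition of size at most $n+1$ admissible for $\Psi^{(l)}$. Put
\[
g_t(y)=\prod_{l=1}^r\prod_{c'\in C_l}(y-t_lc').
\]
For $t$ outside countably many hypersurfaces, the $r$ translated poles lie in distinct cosets of $\Lambda$. By Proposition \ref{Prop elementary}, the $\ell$-weights belonging to each factor have simple poles, all in the corresponding coset. By \eqref{H sum}, the $\ell$-weights of $L(\Psi^t)$ then have simple poles. So Lemma \ref{Lem level} (i) gives $f_i[g]=\sum_{c'}g(c')f_{(i,c')}$ on $L(\Psi^t)$. By \eqref{H sum} again, only the zeros $c'$ of $g_t$ contribute on $L(\Psi^t)[n]$. Hence $f_i[g_th]$ kills $L(\Psi^t)[n]$ for all $h\in\CC[y^{\pm1}]$.

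Let $M$ be a product of $n$ generators $f_{j,s}$, and $M'$ a product of $n+1$ generators $e_{j,s}$. In $L(\Psi^t)$, the vector $M'f_i[g_th]Mv_0$ is a multiple of $v_0$. The coefficient is computed from (U5) and (U6), so it is a Laurent polynomial in $t$. It vanishes on a Zariski dense set, and therefore at $t=1=(1,\dots,1)$. By non-degeneracy of the form, $f_i[g_1h]$ kills $V[n]$ for all $h$. By the choice of the factorization, $g_1$ vanishes at $c$ to order at most $N(u)$. As $n$ is arbitrary, we get (c) $\leq N(u)$.

(ii). Both conditions say that $f_u[g]=0$ for all $g$.

(iii). The maximum is at least $N_a(u)$ by \eqref{lower}. It is at most $N_a(u)$ by Lemma \ref{Lem matching} (ii), Proposition \ref{Prop elementary} and \eqref{H sum}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A classification of thin simple modules}

Theorem \ref{Thm poles} gives conditions which the elements of $\cH$ always satisfy. For a thin module there are no others.

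\begin{prop}\label{Prop heights}
If $L(\Psi)$ is thin, then $\cH(\Psi)$ is the set of finitely supported functions $\nu:X\to\NN$ such that, for all $u\in X$ and $a=1,2,3$,
\begin{equation}\label{heights}
\nu(u)=0\text{ if }N(u)=0,\qquad\nu(u)\leq\nu(u-\ve_a)+N_a(u).
\end{equation}
\end{prop}
\begin{proof}
The conditions are necessary by Theorem \ref{Thm poles}. We prove in \S\ref{section proof} that they are sufficient.
\end{proof}

\para
Fix a total order on $X$. For $u=(i,c)$ and $\nu\in\cH$, put
\[
C_\nu^u=\prod_{\substack{u'>u\\ u,u'\text{ distant}}}\gamma(u,u')^{\nu(u')},\qquad
B_\nu^u=\frac{-1}{(q-q^{-1})C_\nu^u}\Res_{x=c}(\Psi_\nu)_i(x)\frac{dx}x.
\]

\begin{thm}\label{Thm class}
Let $\Psi$ be an $\ell$-weight of any shift $\bb\in\ZZ^I$. Then we have the following.
\begin{enumerate}
\item The following are equivalent: $L(\Psi)$ is thin; $L(\Psi)$ is tame; $d(T)\leq1$ for every tripod $T$.
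\item In this case $\chi_q(L(\Psi))=\sum_\nu\Psi_\nu$, where $\nu$ runs over the set $\cH$ of solutions of \eqref{heights}.
\item In this case $L(\Psi)$ has a basis $\{v_\nu\mid\nu\in\cH\}$ such that $\psi_i(x)v_\nu=(\Psi_\nu)_i(x)v_\nu$ and
\[
e_{i,t}v_\nu=\sum_{\substack{u=(i,c)\\ \nu-\de_u\in\cH}}c^tB_\nu^u\,v_{\nu-\de_u},\qquad
f_{i,t}v_\nu=\sum_{\substack{u=(i,c)\\ \nu+\de_u\in\cH}}c^tC_\nu^u\,v_{\nu+\de_u}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
(i). By Proposition \ref{Prop thin} (i) and Theorem \ref{Thm poles} (i), each of the first two conditions means that $N(u)\leq1$ for all $u$. By Lemma \ref{Lem tripod}, this is equivalent to the third.

(ii) follows from Proposition \ref{Prop heights}.

(iii). By Proposition \ref{Prop thin} (ii), there is an arrow $\nu\to\nu+\de_u$ whenever both ends lie in $\cH$. Define $v_\nu$ along a path from $0$ by the rule $f_uv_\nu=C_\nu^uv_{\nu+\de_u}$. For distant $u,u'$ we have $\gamma(u,u')\gamma(u',u)=1$, and so
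\[
C^u_{\nu+\de_{u'}}C^{u'}_\nu=\gamma(u,u')\,C^{u'}_{\nu+\de_u}C^u_\nu.
\]
By Lemma \ref{Lem level} (ii) and (v), $v_\nu$ does not depend on the path. If $\nu-\de_u\in\cH$, then $f_uv_\nu=0$, so $f_ue_uv_\nu=-[e_u,f_u]v_\nu$. Since $C^u_{\nu-\de_u}=C^u_\nu$, the relation \eqref{e f} gives $e_uv_\nu=B_\nu^uv_{\nu-\de_u}$. Now apply Lemma \ref{Lem level} (i) and its adjoint with $g=y^t$.
\end{proof}

\rems
\begin{enumerate}
\item The tripod condition is a finite check. Two poles on different legs determine the apex, and shortening a leg to its last pole does not decrease $d(T)$. If all poles of $T$ lie on one leg or at the apex, we may replace $T$ by the segment which they span.
\item For finite dimensional modules of shift $\mathbf 0$, the equivalence of thin and tame, the classification and the bases go back to \cite{NT98}; see also \cite{MY12,BM17}.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
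\section{Tensor products with one-dimensional modules}

Let $V=L(\Psi)$, let $\Bb$ be a polynomial $\ell$-weight, and put $R=\{(i,c)\in X\mid\beta_i(c)=0\}$. The first theorem needs no assumption on $V$.

\begin{thm}\label{Thm tensor general}\
\begin{enumerate}
\item The module $L_{\Bb}\otimes V$ is simple if and only if $N_\Psi(w)=0$ for all $w\in R$. The same holds for $V\otimes L_{\Bb}$.
\item The simple submodule $L(\Bb\Psi)$ of $L_{\Bb}\otimes V$ contains $\bigoplus_{\nu|_R=0}V_\nu$. The two spaces are equal if and only if $N_{\Bb\Psi}(w)=0$ for all $w\in R$.
\end{enumerate}
\end{thm}
\begin{proof}
For $u=(i,c)$, the operators of $L_{\Bb}\otimes V$ at the site $u$ are $e_u[g]$ and $f_u[\beta_ig]$. If $u\notin R$, then $\beta_i$ is a unit in $\CC[[y-c]]$.

(i). If $N_\Psi$ vanishes on $R$, then $f_w[g]=0$ for $w\in R$. So $L_{\Bb}\otimes V$ and $V$ have the same submodules. Conversely, suppose that $L_{\Bb}\otimes V$ is simple, and let $w=(i,c)\in R$. By the bilinear forms of the simple modules $L_{\Bb}\otimes V$ and $V$, the conditions $f_w[\beta_ig]=0$, $e_w[g]=0$ and $f_w[g]=0$ are equivalent. By Theorem \ref{Thm poles} (i), the last one says that $(y-c)^{N_\Psi(w)}$ divides $g$. Since $\beta_i(c)=0$, we get $N_\Psi(w)=0$. For $V\otimes L_{\Bb}$, use \ref{par tensor}.

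(ii). The space $\bigoplus_{\nu|_R=0}V_\nu$ is generated from $v_0$ by the $f_u[g]$ with $u\notin R$, so it lies in $L(\Bb\Psi)$. Equality means that every element of $\cH(\Bb\Psi)$ vanishes on $R$. Now apply Theorem \ref{Thm poles} (ii) to $\Bb\Psi$.
\end{proof}

\para
Suppose that $V$ is thin. Put $\cK=\{\nu|_R\mid\nu\in\cH\}\subset\NN^R$, ordered pointwise, and $\cH_\kappa=\{\nu\in\cH\mid\nu|_R=\kappa\}$ for $\kappa\in\cK$. By Proposition \ref{Prop thin} (ii), $\cH_\kappa$ is closed under $\vee$ and $\wedge$. In particular it has a least element $\nu_\kappa$.

\begin{thm}\label{Thm tensor thin}
Assume that $d(T)\leq1$ for every tripod $T$. Then we have the following.
\begin{enumerate}
\item The submodules of $L_{\Bb}\otimes V$ are exactly the spaces $\bigoplus_{\nu|_R\in\mathcal J}\CC v_\nu$, where $\mathcal J$ is an order ideal of $\cK$. Those of $V\otimes L_{\Bb}$ are the spaces $\bigoplus_{\nu|_R\notin\mathcal J}\CC v_\nu$.
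\item The simple subquotients of either module are the $L(\Bb\Psi_{\nu_\kappa})$ for $\kappa\in\cK$. Each occurs once, and
\[
\chi_q(L(\Bb\Psi_{\nu_\kappa}))=\sum_{\nu\in\cH_\kappa}\Bb\Psi_\nu.
\]
\item In $L_{\Bb}\otimes V$, the vector $v_\nu$ is killed by all $f_{i,t}$ if and only if $\nu$ is the greatest element of some $\cH_\kappa$. In $V\otimes L_{\Bb}$, it is killed by all $e_{i,t}$ if and only if $\nu=\nu_\kappa$ for some $\kappa$.
\item For $j\geq0$, the $j$-th layer of the socle series of $L_{\Bb}\otimes V$ is $\bigoplus_{|\kappa|=j}L(\Bb\Psi_{\nu_\kappa})$.
\end{enumerate}
\end{thm}
\begin{proof}
(i). The $\ell$-weights $\Bb\Psi_\nu$ are distinct, so a submodule is spanned by the $v_\nu$ which it contains. We have $f_u[\beta_ig]=\beta_i(c)g(c)f_u$ for $u=(i,c)$. Hence a subset of $\cH$ gives a submodule of $L_{\Bb}\otimes V$ if and only if it is stable under two moves: going backwards along any arrow, and going forwards along an arrow whose label is not in $R$. These moves do not increase $\nu|_R$. Conversely, let $\nu'|_R\leq\nu|_R$. By Proposition \ref{Prop thin} (ii), we can go backwards from $\nu$ to $\nu\wedge\nu'$, and then forwards to $\nu'$ with no label in $R$. This proves the first claim, and the second follows from \ref{par tensor}.

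(ii). By (i), the simple subquotients have the bases $\{v_\nu\mid\nu\in\cH_\kappa\}$. In each of them, $v_{\nu_\kappa}$ is killed by all $e_{i,t}$.

(iii). The first condition says that no arrow with label outside $R$ starts at $\nu$. By Proposition \ref{Prop thin} (ii), this means that $\nu$ is maximal in its $\cH_\kappa$, and hence greatest. The second claim is proved in the same way.

(iv). Along an arrow, $\sum_{w\in R}\nu(w)$ grows by at most one. So the minimal elements of $\{\kappa\in\cK\mid|\kappa|\geq j\}$ are those with $|\kappa|=j$. The claim follows from (i) by induction on $j$.
\end{proof}

\rems
\begin{enumerate}
\item Let $V=\Delta_{\Bz}(\Bla)$, where $\Bz$ satisfies the separation condition. It is thin and simple by \cite[Theorem 5.7]{KW26}. By \cite[Proposition 5.4]{KW26}, $\cH$ is the set of semi-standard tableaux of shape $\Bla$ with the entrywise order, and raising the entry of a node $y$ from $i$ to $i+1$ is an arrow labelled $(i,q^ic_{\Bz}(y))$. Theorem \ref{Thm tensor thin} then gives the submodules and $q$-characters of \cite[Theorems 6.3 and 6.5]{KW26}. The tableau $\bT_{\Bla}^{\Bb}$ is the greatest element of $\cH_0$.
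\item The submodules $L_{\Bb}\otimes\Delta_{\Bz}(\Bla;\leq\bT)$ correspond to the principal ideals of $\cK$. The introduction of \cite{KW26} lists only these, but their sums must be included. For instance, $\cK=\{0,1\}^2$ when $m=2$, $\Bla=((1),(1))$ and $\beta_1=(x-q\zeta_1)(x-q\zeta_2)$.
\item For shifted Yangians, a simplicity criterion of the same kind as Theorem \ref{Thm tensor general} (i) is \cite[Corollary 5.10]{HZ24}; see also \cite{GW23}. The new point is that the condition is read off from $\Psi$ for every shift.
\end{enumerate}

\exam\label{Ex 52}
Let $m=5$, and write $i_k$ for the site $(i,q^k)$. Let $\Psi$ have simple poles at $1_0$, $4_1$, $3_{-4}$ and simple zeros at $3_2$, $4_{-3}$, $1_{-2}$, $3_{-6}$. Its shift is $(0,0,1,0)$. We have
\[
1_0+2\ve_1=3_2=4_1+\ve_2,\quad 4_1+2\ve_3=4_{-3}=3_{-4}+\ve_1,\quad 3_{-4}+2\ve_2=1_{-2}=1_0+\ve_3.
\]
So a tripod through two poles has one of these three zeros as its apex, and no tripod contains all three poles. Thus $L(\Psi)$ is thin. Without the zero at $3_2$ it would not be.

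By \eqref{d nu} and Lemma \ref{Lem fire}, there is a path from $0$ with labels
\[
1_0,\ 2_1,\ 4_1,\ 4_{-1},\ 3_{-4},\ 2_{-3},\ 3_2,\ 4_{-3},\ 1_{-2}.
\]
At its end the only poles are the last three labels, which are pairwise distant. By Lemma \ref{Lem level} (ii) and (iii), the path cannot be prolonged. By Proposition \ref{Prop thin} (ii) and Lemma \ref{Lem level} (v), $\cH$ is the lattice of order ideals of the poset
\[
1_0<2_1<3_2>4_1<4_{-1}<4_{-3}>3_{-4}<2_{-3}<1_{-2}>1_0,
\]
whose Hasse diagram is a cycle of length $9$. Hence $\dim L(\Psi)=\operatorname{tr}\left(\begin{smallmatrix}1&1\\2&3\end{smallmatrix}\right)^3=52$.

Let $V'$ be a thin simple module whose lattice is that of the semi-standard tableaux of a tuple of shapes, possibly skew, with bounded entries. We claim that $L(\Psi)$ is not a subquotient of any $L_{\Bb}\otimes V'$. The lattice of $V'$ consists of the order ideals of a poset of pairs $(y,k)$, where $(y,k)$ stands for the condition that the entry of the node $y$ is at least $k$. The pair $(y,k)$ can cover only $(y,k-1)$, $(y',k)$ and $(y'',k+1)$, where $y'$ is the node to the right of $y$ and $y''$ is the node below it. For $y$ in row $a$ and column $b$, each of these steps lowers $k-b-2a$ by one. So every convex subposet has a bipartite Hasse diagram. By Theorem \ref{Thm tensor thin} (ii), the lattice of a simple subquotient is an interval, that is, the lattice of order ideals of a convex subposet. A finite poset is determined by its lattice of order ideals, and a cycle of length $9$ is not bipartite. This proves the claim.

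%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A proof of Proposition \ref{Prop heights}}\label{section proof}

\para
Let $V=L(\Psi)$ be thin. For a function $\nu$, put $J_\nu=\{(u,k)\mid u\in X,\ 1\leq k\leq\nu(u)\}$, and let $\cP=\bigcup_{\nu\in\cH}J_\nu$. We call $(u,k)\in\cP$ an \emph{atom} over $u$. Write $\xi\preceq\eta$ if every $J_\nu$ with $\nu\in\cH$ which contains $\eta$ also contains $\xi$.

By Proposition \ref{Prop thin} (ii), these sets $J_\nu$ are closed under union and intersection, and each is built from $\emptyset$ one atom at a time. Hence $\preceq$ is a partial order with finite principal ideals, and the $J_\nu$ with $\nu\in\cH$ are exactly the finite order ideals of $\cP$. An arrow adds one atom. By Lemma \ref{Lem level} (iii) and \eqref{e f}, for $\nu\in\cH$ we have
\begin{equation}\label{pole arrow}
d_\nu(u)=1\iff\text{an arrow labelled $u$ starts or ends at $\nu$}.
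\end{equation}

\begin{lem}\label{Lem heap}\
\begin{enumerate}
\item Atoms over equal or neighbouring sites are comparable.
\item If $\eta$ covers an atom $\xi$ over $u$, then $\eta$ lies over some $u+\ve_a$.
\item No path has consecutive labels $u$, $u+\ve_a$, $u+\ve_a+\ve_b$ with $a\neq b$.
\item Let $\xi\prec\eta$ lie over $u$ and $u+\ve_a+\ve_b$ respectively, where $a\neq b$. Then an atom over $u+\ve_a$ lies between them.
\item If $(u,k)$ and $(u,k+1)$ are atoms, then exactly one atom over each neighbour of $u$ lies between them.
\item The atoms over $u-\ve_a$ which lie below an atom $(u,k)$ are the $(u-\ve_a,j)$ with $1\leq j\leq k-N_a(u)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i). The atoms over one site form a chain. Two incomparable atoms can both be added to the ideal of all atoms strictly below either of them. So their sites are distant by Lemma \ref{Lem level} (iv).

(ii). Some path adds $\xi$ and then $\eta$ consecutively. Their sites are not distant, since a swap would add $\eta$ before $\xi$. Lemma \ref{Lem level} (ii) also excludes the sites $u$ and $u-\ve_a$ for $\eta$.

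(iii). Take such a path, starting at $\nu$ with $|\nu|$ least. Put $u'=u+\ve_a+\ve_b=u-\ve_c$, where $\{a,b,c\}=\{1,2,3\}$. The first two arrows change the order of the pole at $u'$ by $-1$ and $+1$, so $d_\nu(u')=1$. No arrow labelled $u'$ starts at $\nu$, because $u'$ is a neighbour of $u$. By \eqref{pole arrow}, one ends there. We obtain a path from $\nu-\de_{u'}$ with labels $u'$, $u'+\ve_c$, $u'+\ve_c+\ve_a$, contrary to the choice of $\nu$.

(iv). We use induction on the size of the interval $[\xi,\eta]$. By (ii), the sites along a saturated chain from $\xi$ to $\eta$ move by steps $\ve_a,\ve_b,\ve_c$. These steps occur $s+1$, $s+1$ and $s$ times for some $s\geq0$.

Suppose that $s>0$ for some saturated chain. Consider all chains from $\xi$ to $\eta$, saturated or not, with these steps in some order. Two consecutive distinct steps span a smaller interval, so by induction they can be exchanged by changing the middle atom. Thus there is such a chain whose first step is $\ve_a$, as required.

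Otherwise every atom strictly between $\xi$ and $\eta$ covers $\xi$ and lies over $u+\ve_a$ or $u+\ve_b$. If none lies over $u+\ve_a$, then by (i) the interval has exactly three elements. They can be added consecutively to the ideal $\{\zeta\preceq\eta\}\setminus[\xi,\eta]$, contrary to (iii).

(v). Again we use induction on the size of the interval. Two atoms over one neighbour inside it would enclose an atom over $u$, by induction. So each neighbour occurs at most once. Let $n_\pm$ be the number of neighbours $u\pm\ve_a$ which occur. By \eqref{pole arrow}, $d_\nu(u)=1$ for both ideals $\{\zeta\preceq(u,k)\}$ and $\{\zeta\prec(u,k+1)\}$. By (i) and \eqref{d nu}, we get $n_+=n_-$. Also $n_+>0$ by (ii). By (iv), if $u-\ve_c=u+\ve_a+\ve_b$ occurs, then so do $u+\ve_a$ and $u+\ve_b$. Hence $n_-=n_+\geq2$, and using (iv) once more gives $n_-=n_+=3$.

(vi). By (i) and (v), the atoms over $u$ and $u-\ve_a$ form a chain in which the two sites alternate. The maximum of $\nu(u)-\nu(u-\ve_a)$ on $\cH$ is therefore $1$ if the chain begins over $u$, and $0$ otherwise. This maximum is $N_a(u)$ by Theorem \ref{Thm poles} (iii), and the claim follows.
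\end{proof}

\para
Let $\nu:X\to\NN$ be a finitely supported solution of \eqref{heights}. We first show that $J_\nu\subset\cP$. Let $h(u)\in\NN\cup\{\infty\}$ be the number of atoms over $u$, and suppose that the finite set $E=\{u\mid\nu(u)>h(u)\}$ is not empty. For $u\in E$ we have $N(u)\neq0$, so $h(u)\geq1$ by Theorem \ref{Thm poles} (ii). Choose $u\in E$ such that $\xi=(u,h(u))$ is minimal among the atoms $(u',h(u'))$ with $u'\in E$.

Let $u'=u-\ve_a$ and $j=h(u)+1-N_a(u)$. Then $\nu(u')\geq j\geq1$. If $h(u')<j$, then $u'\in E$, and $(u',h(u'))\prec\xi$ by Lemma \ref{Lem heap} (vi), contrary to the choice of $u$. So $(u',j)$ is an atom, and it lies above $\xi$ by Lemma \ref{Lem heap} (i) and (vi). This holds for $a=1,2,3$. By Lemma \ref{Lem heap} (iv), each of the six neighbours of $u$ carries an atom above $\xi$. Each carries only one, by Lemma \ref{Lem heap} (v), since $\xi$ is the last atom over $u$.

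Let $J_{\nu'}$ be the ideal generated by these six atoms. At the ideal $\{\zeta\preceq\xi\}$, the order of the pole at $u$ is $1$. The contributions of the six atoms to \eqref{d nu} cancel, so $d_{\nu'}(u)=1$. But no atom over $u$ can be added to $J_{\nu'}$, and $\xi$ cannot be removed from it. This contradicts \eqref{pole arrow}. Hence $J_\nu\subset\cP$.

Finally, suppose that $(u,k)\in J_\nu$ covers $(u',j)$. By Lemma \ref{Lem heap} (ii) and (vi), we have $u'=u-\ve_a$ for some $a$, and
\[
j\leq k-N_a(u)\leq\nu(u)-N_a(u)\leq\nu(u').
\]
Thus $J_\nu$ is a finite order ideal of $\cP$, and $\nu\in\cH$. This completes the proof of Proposition \ref{Prop heights}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{FJMM12}

\bibitem[BM17]{BM17} M. Brito and E. Mukhin, \emph{Representations of quantum affine algebras of type $B_N$}, Trans. Amer. Math. Soc. \textbf{369} (2017); arXiv:1411.0562.

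\bibitem[BK08]{BK08} J. Brundan and A. Kleshchev, \emph{Representations of shifted Yangians and finite $W$-algebras}, Mem. Amer. Math. Soc. \textbf{196} (2008); arXiv:math/0508003.

\bibitem[CL25]{CL25} T. Chen and W. Li, \emph{Quiver Yangians as Coulomb branch algebras}, arXiv:2502.01323.

\bibitem[Eri96]{Eri96} K. Eriksson, \emph{Strong convergence and the polygon property of 1-player games}, Discrete Math. \textbf{153} (1996).

\bibitem[FJMM12]{FJMM12} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, \emph{Quantum toroidal $\mathfrak{gl}_1$-algebra: plane partitions}, Kyoto J. Math. \textbf{52} (2012).

\bibitem[FT19]{FT19} M. Finkelberg and A. Tsymbaliuk, \emph{Multiplicative slices, relativistic Toda and shifted quantum affine algebras}, Progr. Math. \textbf{330}, Birkh\"auser, 2019.

\bibitem[FM26]{FM26} M. Freitas and E. Mukhin, \emph{Thin modules for quantum toroidal $\mathfrak{gl}_n$}, arXiv:2611.41233.

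\bibitem[FR99]{FR99} E. Frenkel and N. Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras}, Contemp. Math. \textbf{248} (1999).

\bibitem[FMO07]{FMO07} V. Futorny, A. Molev and S. Ovsienko, \emph{Gelfand--Tsetlin bases for representations of finite $W$-algebras and shifted Yangians}, arXiv:0711.0552.

\bibitem[FRZ18]{FRZ18} V. Futorny, L. E. Ramirez and J. Zhang, \emph{Relation modules for finite $W$-algebras and tensor products of highest weight evaluation modules for Yangians of type $A$}, arXiv:1806.03197.

\bibitem[GLY21]{GLY21} D. Galakhov, W. Li and M. Yamazaki, \emph{Shifted quiver Yangians and representations from BPS crystals}, arXiv:2106.01230.

\bibitem[GW23]{GW23} S. Gautam and C. Wendlandt, \emph{Poles of finite-dimensional representations of Yangians}, Selecta Math. \textbf{29} (2023); arXiv:2009.06427.

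\bibitem[Her23]{Her23} D. Hernandez, \emph{Representations of shifted quantum affine algebras}, Int. Math. Res. Not. (2023); arXiv:2010.06996.

\bibitem[HJ12]{HJ12} D. Hernandez and M. Jimbo, \emph{Asymptotic representations and Drinfeld rational fractions}, Compos. Math. \textbf{148} (2012).

\bibitem[HZ24]{HZ24} D. Hernandez and H. Zhang, \emph{Shifted Yangians and polynomial $R$-matrices}, Publ. Res. Inst. Math. Sci. \textbf{60} (2024); arXiv:2103.10993.

\bibitem[KR10]{KR10} A. Kleshchev and A. Ram, \emph{Homogeneous representations of Khovanov--Lauda algebras}, J. Eur. Math. Soc. \textbf{12} (2010).

\bibitem[KW26]{KW26} R. Kodera and K. Wada, \emph{Some finite dimensional representations of shifted quantum affine algebras of type $A$}, arXiv:2609.11337.

\bibitem[MY12]{MY12} E. Mukhin and C. A. S. Young, \emph{Path description of type $B$ $q$-characters}, Adv. Math. \textbf{231} (2012).

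\bibitem[NT98]{NT98} M. Nazarov and V. Tarasov, \emph{Representations of Yangians with Gelfand--Zetlin bases}, J. Reine Angew. Math. \textbf{496} (1998); arXiv:q-alg/9502008.

\bibitem[NW21]{NW21} G. Noshita and A. Watanabe, \emph{Shifted quiver quantum toroidal algebra and subcrystal representations}, arXiv:2109.02045.

\bibitem[VV25]{VV25} M. Varagnolo and E. Vasserot, \emph{Representations of shifted affine quantum groups and Coulomb branches}, arXiv:2503.06262.

\bibitem[You15]{You15} C. A. S. Young, \emph{Quantum loop algebras and $\ell$-root operators}, Transform. Groups \textbf{20} (2015).

\bibitem[Zha24]{Zha24} H. Zhang, \emph{Theta series for quantum loop algebras and Yangians}, Comm. Math. Phys. \textbf{405} (2024); arXiv:2307.04043.

\end{thebibliography}
\end{document}
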